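\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand{\pslnr}{\mathrm{PSL}_n(\mathbb{R})}
\newcommand{\pslnc}{\mathrm{PSL}_n(\mathbb{C})}
\newcommand{\pslr}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}
\title[Dominating arbitrary surface-group representations]{Dominating arbitrary surface-group representations in higher rank}
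\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a punctured surface of negative Euler characteristic and let $n\geq 3$. We show that every representation $\rho:\pi_1(S)\to\pslnc$ is dominated, in the Hilbert and translation length spectra, by a positive representation with the same peripheral lengths. The domination is strict on every non-peripheral curve, and the ratio of lengths of non-peripheral simple closed curves can be made uniformly as small as we wish. This removes the genericity hypothesis from a theorem of Barman-Gupta and proves the strict form of a conjecture of Gupta-Su. We prove the result for every simple Lie group of real rank at least two. We also allow $S$ to be closed, and lengths to be preserved along any multicurve on which $\rho$ is loxodromic. The proof uses total positivity, and degenerates every second triangle of a two-coloured ideal triangulation.
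\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a connected oriented surface of finite type and negative Euler characteristic. The role that Fuchsian representations of $\pi_1(S)$ play for $\pslr$ is played, for a split real Lie group, by the Hitchin representations (\cite{Hitchin}, \cite{Labourie}) and by the positive representations of Fock-Goncharov (\cite{FG}). One characteristic property of Fuchsian representations is that they \emph{dominate} all others: given any representation, there is a Fuchsian one in which no curve is shorter. This article establishes the corresponding property of positive representations, with the lengths of the peripheral curves held fixed.

\vspace{.05in}

For closed surfaces, domination by Fuchsian representations is due to Gu\'eritaud-Kassel-Wolff \cite{GKW} for the target $\pslr$, and to Deroin-Tholozan \cite{DT} for isometry groups of $\mathrm{CAT}(-1)$ manifolds. Gupta-Su \cite{GSu} and Sagman \cite{Sagman} obtained versions for punctured surfaces that preserve peripheral lengths. In higher rank there are several notions of length. Let $\rho:\pi_1(S)\to\pslnc$, and let $x_1\geq\cdots\geq x_n$ be the logarithms of the moduli of the eigenvalues of a determinant-one lift of $\rho(\gamma)$. Then
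\begin{itemize}
\item the \emph{Hilbert length} of $\gamma$ is $x_1-x_n$, and
\item the \emph{translation length} of $\gamma$ in the symmetric space is $(x_1^2+\cdots+x_n^2)^{1/2}$.
\end{itemize}
Our starting point is the following result of Barman-Gupta.

\begin{thm}[\cite{BG}]\label{thm:BG}
Suppose that $S$ has a puncture, and that $\rho:\pi_1(S)\to\pslnc$ is generic, in the sense that it has a framing with well-defined Fock-Goncharov coordinates. Then some positive representation $\rho_0:\pi_1(S)\to\pslnr$ satisfies $\ell_\rho(\gamma)\le\ell_{\rho_0}(\gamma)$ for all $\gamma$ and for both notions of length, with equality when $\gamma$ is peripheral.
\end{thm}

Their $\rho_0$ has as its coordinates the moduli of those of $\rho$, so genericity is needed even to define it. The method was extended in \cite{BG2} to the representations of a closed surface-group obtained by bending a Hitchin representation; see also \cite{BGo} for a class of representations into $\mathrm{PU}(2,1)$, and \cite{Gupta} for domination within the Hitchin component.

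\vspace{.05in}

We work in the following generality. Let $G$ be a connected simple real Lie group with finite centre and real rank $r\geq2$; complex groups are regarded as real ones. Let $\kappa,\lambda:G\to\fa^+$ be the Cartan and Jordan projections to a closed Weyl chamber, and let $\omega_1,\dots,\omega_r$ be the fundamental weights (see \S\ref{sec:proj}). An element $g$ is \emph{loxodromic} if $\lambda(g)$ lies in the interior of $\fa^+$. Let $G_0$ be the connected split real adjoint group whose roots are the indivisible restricted roots of $G$. It has the same Weyl chamber as $G$. For $G=\pslnc$ we have $G_0=\pslnr$, $\lambda=(x_1,\dots,x_n)$ and $\omega_i=x_1+\cdots+x_i$.

Fix a complete hyperbolic metric of finite area on $S$, so that $\Gamma=\pi_1(S)$ acts on $\HH$. A \emph{multicurve} is a possibly empty union of disjoint simple closed geodesics, and $i(\cdot,\cdot)$ denotes the geometric intersection number.

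\vspace{.1in}

\noindent Our main result is:

\begin{thm}\label{mainthm}
Let $S$ be closed or punctured, and let $\mu$ be a multicurve. Let $\nu$ be a finite collection of primitive closed geodesics, not necessarily simple or distinct, with $i(\nu,\mu)=0$. Let $\rho:\Gamma\to G$ be any representation that is loxodromic on the components of $\mu$. Then there are a positive representation $\rho_0:\Gamma\to G_0$ and a constant $C$ such that:
\begin{enumerate}[(a)]
\item $\lambda(\rho_0(\gamma))=\lambda(\rho(\gamma))$ if $\gamma$ is peripheral or represents a component of $\mu$;
\item $\omega_j(\lambda(\rho_0(\gamma)))\geq\omega_j(\lambda(\rho(\gamma)))+i(\nu,\gamma)$ for all $\gamma\in\Gamma$ and all $j$;
\item $\omega_j(\kappa(\rho_0(\gamma)))\geq\omega_j(\kappa(\rho(\gamma)))-C$ for all $\gamma\in\Gamma$ and all $j$.
\end{enumerate}
\end{thm}

When $\mu$ is empty there is no hypothesis on $\rho$ at all. In the setting of Theorem \ref{thm:BG} we obtain:

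\begin{cor}\label{maincor}
Suppose that $S$ has a puncture, $n\geq3$ and $\epsilon>0$. For every representation $\rho:\pi_1(S)\to\pslnc$ there is a positive representation $\rho_0:\pi_1(S)\to\pslnr$ such that, for both the Hilbert length and the translation length,
\begin{enumerate}[(a)]
\item $\ell_\rho(\gamma)=\ell_{\rho_0}(\gamma)$ for every peripheral $\gamma$;
\item $\ell_\rho(\gamma)\le\ell_{\rho_0}(\gamma)-1/\epsilon$ for every non-trivial non-peripheral $\gamma$;
\item $\ell_\rho(\gamma)\le\epsilon\,\ell_{\rho_0}(\gamma)$ for every non-peripheral simple closed curve $\gamma$.
\end{enumerate}
\end{cor}

Gupta-Su conjectured (\cite[Conjecture 1.2]{GSu}) that for a generic $\rho$, and for the translation length, (a) and (c) can be achieved with some $\epsilon<1$. Theorem \ref{thm:BG} gives (a) and (c) with $\epsilon=1$.

\vspace{.1in}

\noindent\textbf{Remarks.} \textit{(i) The hypotheses of Theorem \ref{mainthm} cannot be dropped. A positive representation is loxodromic on non-peripheral curves (\cite{FG}), so (a) forces $\rho$ to be loxodromic on $\mu$. Parts (a) and (b) force $i(\nu,\mu)=0$. In rank one, (b) fails when $S$ is closed, $\rho$ is Fuchsian and $\nu$ fills, by \cite{Thurston}.}

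\vspace{.05in}

\noindent\textit{(ii) If $G$ is an adjoint group that is complex or split, then $G_0$ is a subgroup of $G$. In general $G$ contains a finite cover of $G_0$ with the same Weyl chamber (\cite{KR}). If $S$ has a puncture then $\Gamma$ is free, so $\rho_0$ lifts to this subgroup.}

\vspace{.05in}

\noindent\textit{(iii) Unlike the representation in \cite{BG}, our $\rho_0$ is not obtained from $\rho$ by unbending. Our results do not concern the maximality of a positive representation in its bending fiber or Hitchin fiber.}

\vspace{.1in}

The proof uses very little about $\rho$, and in fact determines exactly which subadditive functions can be dominated. Let $\cC\subset\Gamma$ be the set of primitive elements that are parabolic or represent a component of $\mu$, with either orientation. Write $a^*=-w_0a$ for the opposition involution of $\fa^+$.

\begin{defn}[Admissible data]
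A conjugation-invariant map $a:\cC\to\fa^+$ is \emph{admissible} if $a(c^{-1})=a(c)^*$ for all $c$, and $a(c)$ lies in the interior of $\fa^+$ whenever $c$ represents a component of $\mu$.
\end{defn}

In \eqref{eq:d} we define numbers $d_i(a)\geq0$ that bound the polynomial growth of the powers of an element with Jordan projection $a$. They vanish in the interior of $\fa^+$, and $d_i(0)=i(n-i)$ for $\pslnr$.

\begin{thm}\label{thm:sub}
Let $a:\cC\to\fa^+$ be admissible, and let $\psi_1,\dots,\psi_r:\Gamma\to[0,\infty)$ be subadditive, that is, $\psi_i(\gamma\gamma')\le\psi_i(\gamma)+\psi_i(\gamma')$. The following are equivalent.
\begin{enumerate}[(1)]
\item For every $c\in\cC$ and every $i$,
\begin{equation}\label{eq:growth}
\sup_{m\geq1}\Big(\psi_i(c^m)-m\,\omega_i(a(c))-d_i(a(c))\log m\Big)<\infty.
\end{equation}
\item There are a positive representation $\rho_0:\Gamma\to G_0$ with $\lambda\circ\rho_0=a$ on $\cC$, and a constant $C$, such that $\omega_i(\kappa(\rho_0(\gamma)))\geq\psi_i(\gamma)-C$ for all $\gamma$ and $i$.
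\end{enumerate}
\end{thm}

The idea of lengthening curves by sending internal parameters to infinity, with the boundary eigenvalues fixed, comes from the work of Zhang \cite{Zhang}; related degenerations are studied in \cite{Martone} and \cite{BIPP}. When $S$ is closed and $\mu$ is empty, Theorem \ref{thm:sub} only says that there are Hitchin representations in which all lengths are large, and we claim no novelty for that case. Barman-Gupta also remark in \cite{BG} that Zhang's work lets one strictly dominate a positive representation in the Hilbert length spectrum. Zhang bounds the Hilbert length of a curve from below by counting its passages between pants curves and its windings around them, where a winding is credited with a multiple of the length of the shortest pants curve. Our decomposition of curves is of the same kind. However, to dominate an arbitrary $\rho$ with equality on $\cC$, each winding must be credited with its exact growth rate, including the polynomial factor, and for each fundamental weight separately.

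\vspace{.05in}

To achieve this we colour the triangles of an ideal triangulation alternately black and white. As in \cite{FG} and \cite{BG}, the monodromy of a curve is a product of non-negative triangular matrices, one for each triangle crossed, and we argue entry by entry. Lusztig's canonical basis takes the place of the planar networks of \cite{BG}. The white triangles stay fixed and carry the prescribed eigenvalues. The black triangles carry \emph{unipotent} matrices that tend to infinity, which is possible exactly when $r\geq2$. We show that a curve then gains a large factor for every ten changes between left and right turns, and that this outweighs all the bounded losses.

\vspace{.05in}

It would be interesting to know whether the multicurve $\mu$ can be replaced by a general geodesic lamination.

\section{Preliminaries}
This section collects the facts about Lie groups, total positivity and laminations that we shall use.

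\subsection{Cartan and Jordan projections}\label{sec:proj}
Let $G=K\exp(\fa^+)K$ be a Cartan decomposition. The Cartan projection is defined by $g\in K\exp(\kappa(g))K$, and the Jordan projection is $\lambda(g)=\lim\kappa(g^m)/m$. Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots, and let $\omega_1,\dots,\omega_r$ be the basis of $\fa^*$ dual to the coroots $\alpha_i^\vee$. Let $W$ be the Weyl group and $w_0$ its longest element. Up to a positive factor, $\omega_i\circ\kappa$ is the logarithm of an operator norm in a linear representation of $G$ (see \cite{Benoist}). It is therefore continuous, non-negative and subadditive. For $Y\in\fa$ we have $\omega_i(\kappa(\exp Y))=\max_{\sigma\in W}(\sigma\omega_i)(Y)$.

Let $z\in\fa^+$ be the element with $\alpha_i(z)=1$ for all $i$, and note that $z^*=z$. For $a\in\fa^+$ put
\begin{equation}\label{eq:d}
d_i(a)=\max\big\{\omega_i(z)-(\sigma\omega_i)(z)\ :\ \sigma\in W,\ (\sigma\omega_i)(a)=\omega_i(a)\big\}.
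\end{equation}
The objects $\fa^+,W,\omega_i,z$ and $d_i$ are the same for $G$ and $G_0$.

\begin{lem}\label{lem:upper}
If $g\in G$ and $a=\lambda(g)$, then there is a constant $C$ such that
\[\omega_i(\kappa(g^m))\le m\,\omega_i(a)+d_i(a)\log m+C\qquad\text{for all } m\geq1.\]
\end{lem}
\begin{proof}
We may assume that $G$ is adjoint. Write $g=g_eg_ug_h$ as a product of commuting elliptic, unipotent and hyperbolic elements. Conjugating $g$ changes the left side by a bounded amount, so we may assume $g_h=\exp a$. Conjugating further in the centralizer of $a$, we may assume $g_u=\exp(\sum X_\alpha)$, where $\alpha$ runs over positive roots and $X_\alpha$ lies in the root space of $\alpha$. Then
\[g^m=g_e^m\cdot\exp(z\log m)\cdot\exp\Big(\sum m^{1-\alpha(z)}X_\alpha\Big)\cdot\exp(ma-z\log m).\]
The first factor is bounded, and so is the third since $\alpha(z)\geq1$. By subadditivity,
\[\omega_i(\kappa(g^m))\le C+\max_{\sigma\in W}\Big(m\,(\sigma\omega_i)(a)+\big(\omega_i(z)-(\sigma\omega_i)(z)\big)\log m\Big).\]
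For large $m$ the maximum is attained at some $\sigma$ with $(\sigma\omega_i)(a)=\omega_i(a)$.
\end{proof}

\begin{lem}\label{lem:norm}
For every $W$-invariant norm on $\fa$ there is a constant $c_0>0$ with the following property. If $x,y\in\fa^+$, $t\geq0$ and $\omega_i(y)\geq\omega_i(x)+t$ for all $i$, then $\|y\|\geq\|x\|+c_0t$.
\end{lem}
\begin{proof}
Choose $c_0$ with $\|v\|\geq c_0\max_i|\omega_i(v)|$ for all $v$. This settles the case $x=0$. Otherwise let $x'=(1+t/\max_i\omega_i(x))\,x$. Then $x'\in\fa^+$ and $\omega_i(x')\le\omega_i(y)$ for all $i$, so $x'$ lies in the convex hull of $Wy$ (\cite[Lemma 3.3]{Kostant}). Hence $\|y\|\geq\|x'\|\geq\|x\|+c_0t$.
\end{proof}

\subsection{Total positivity}
We refer to \cite{Lusztig} and \cite{FZ} for this subsection. Fix Chevalley generators $E_j,F_j$ of the Lie algebra of $G_0$. Put $x_j(t)=\exp(tE_j)$, $y_j(t)=\exp(tF_j)$ and $A=\exp\fa$. Let $U^+$ and $U^-$ be the groups generated by the $x_j(t)$ and by the $y_j(t)$ respectively. Fix a reduced expression $w_0=s_{j_1}\cdots s_{j_N}$, so that $N$ is the number of positive roots. The set
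\[U^+_{>0}=\{x_{j_1}(t_1)\cdots x_{j_N}(t_N)\ :\ t_1,\dots,t_N>0\}\]
is open in $U^+$ and independent of the reduced expression. Its closure $U^+_{\geq0}$ is a monoid, and $U^+_{\geq0}U^+_{>0}U^+_{\geq0}\subset U^+_{>0}$. The sets $U^-_{>0}$ and $U^-_{\geq0}$ are defined likewise. All four are normalized by $A$. We put $B^\pm_{>0}=AU^\pm_{>0}$, and call the $A$-component of an element of $B^\pm_{>0}$ its \emph{diagonal part}. Let $\chi_j:U^+\to\mathbb{R}$ be the homomorphism with $\chi_j(x_l(t))=\delta_{jl}t$.

Let $\bar s_j=x_j(-1)y_j(1)x_j(-1)$ and $w=\bar s_{j_1}\cdots\bar s_{j_N}$. Since $G_0$ is adjoint, $w^2=1$. Moreover $wx_j(t)w=y_{j^*}(-t)$, where $\alpha_{j^*}=-w_0\alpha_j$. Hence
\[g^\dagger:=wg^{-1}w\]
is an involutive anti-automorphism with $x_j(t)^\dagger=y_{j^*}(t)$ and $(\exp Y)^\dagger=\exp(-w_0Y)$ for $Y\in\fa$. It exchanges $B^+_{>0}$ and $B^-_{>0}$.

Let $o^+$ and $o^-=wo^+$ be the points of the full flag manifold of $G_0$ that are fixed by $U^+$ and $U^-$. A theorem of Lusztig (\cite[8.7, 8.8]{Lusztig}) says that
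\begin{equation}\label{eq:O}
\cO:=U^+_{>0}\,o^-=U^-_{>0}\,o^+.
\end{equation}
The set $\cO$ is $A$-invariant, and $w\cO=(U^+_{>0})^{-1}o^-$.

\subsection{Non-negative matrices from canonical bases}
For $\pslnr$, total positivity is expressed by the signs of minors. The next proposition is the substitute in general. Inequalities between matrices are always meant entrywise.

\begin{prop}\label{prop:V}
For each $i$ there are an integer $n_i\geq1$, a representation $V_i$ of $G_0$, and a basis of weight vectors of $V_i$ with the following properties. Two basis elements, denoted $+$ and $-$, have weights $\varpi=n_i\omega_i$ and $w_0\varpi$, and:
\begin{enumerate}[(a)]
\item The matrices of $E_j$ and $F_j$ are non-negative. Hence $u\geq I+\sum_j\chi_j(u)E_j$ and $u^\dagger\geq I+\sum_j\chi_j(u)F_{j^*}$ for $u\in U^+_{>0}$.
\item Every basis element lies on a chain $\beta_0,\dots,\beta_D$ of basis elements from $\beta_0=-$ to $\beta_D=+$, where $D=2\varpi(z)$, such that for each $l$ we have $(E_j)_{\beta_l\beta_{l-1}}>0$ for some $j$. Every $j\in\{1,\dots,r\}$ is used at some step of the chain. The same holds with $E_j$ replaced by the transpose of $F_j$.
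\item For $u\in U^+_{>0}$, the row $+$ and the column $-$ of $u$ are strictly positive. For $y\in U^-_{>0}$, the column $+$ and the row $-$ of $y$ are strictly positive.
\item There is a constant $C$ such that every entry of every $g\in G_0$ has modulus at most $Ce^{\varpi(\kappa(g))}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $G_0$ is simply laced. Choose $n_i$ so that $\varpi$ is in the root lattice, and take the irreducible representation of highest weight $\varpi$ with its canonical basis. The non-negativity in (a) is Lusztig's theorem (\cite[Theorem 22.1.7]{LusztigBook}, \cite[\S3]{Lusztig}).

By irreducibility of $V_i$ and of its dual, for each basis element $\beta$ some monomial in the $E_j$ has a non-zero $(\beta,-)$-entry, and some monomial has a non-zero $(+,\beta)$-entry. Expanding these matrix products gives a chain through $\beta$. A step that uses $E_j$ raises the weight by $\alpha_j$, and the total increase is $\varpi-w_0\varpi$. This is a non-zero dominant weight of an irreducible root system, so it involves every simple root. The argument for the $F_j$ is the same, and (b) follows.

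Each entry in (c) is a polynomial with non-negative coefficients in the parameters $t_1,\dots,t_N$. By irreducibility it does not vanish identically on $U^\pm$, hence not on the open set $U^\pm_{>0}$. So it is strictly positive there. Part (d) follows from the Cartan decomposition.

If $G_0$ is not simply laced, we use folding (\cite[\S1]{Lusztig}). The group $G_0$ is the identity component of the fixed group of a diagram automorphism of a simple, simply laced, split adjoint group $\dot G$. The indices $j$ correspond to orbits of pairwise non-adjacent nodes, and $E_j,F_j,\alpha_j^\vee$ are the sums over these orbits of the corresponding elements for $\dot G$. A reduced expression of $w_0$ unfolds to one for $\dot G$, so $U^\pm_{>0}\subset\dot U^\pm_{>0}$. The simple root and the fundamental weight of a node in the orbit $i$ restrict to $\alpha_i$ and $\omega_i$. Thus the representation of $\dot G$ constructed above for such a node restricts to a representation of $G_0$ satisfying (a)--(d).
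\end{proof}

\subsection{Hitchin and positive representations}\label{sec:pos}
A tuple of $m\geq3$ flags is \emph{positive} if some real point of the adjoint algebraic group carries it to
\[(o^+,\ o^-,\ u_1o^-,\ u_1u_2o^-,\ \dots,\ u_1\cdots u_{m-2}o^-),\qquad u_l\in U^+_{>0}.\]
In particular, a quadruple in $\{o^+\}\times w\cO\times\{o^-\}\times\cO$ is positive. We use two facts from \cite{FG} (see Theorem 1.2 and \S\S5--6 there). First, positivity is preserved by dihedral permutations and by passing to subtuples. Second, a tuple indexed by the vertices of a triangulated polygon with at least four vertices is positive provided that, for each diagonal, the quadruple at the vertices of the two adjacent triangles is positive.

\begin{defn}[Positive representation]
A representation $\rho_0:\Gamma\to G_0$ is \emph{positive} if there is a $\rho_0$-equivariant map $\xi$, from a non-empty $\Gamma$-invariant set $X\subset\partial\HH$ to the flag manifold, that sends cyclically ordered tuples to positive tuples.
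\end{defn}

The following standard observation shows that the choice of $X$ does not matter.

\begin{lem}
In this definition one can take $X=\partial\HH$.
\end{lem}
\begin{proof}
The set $X$ is dense. Fix $p\in X$ and order $\partial\HH\setminus\{p\}$ linearly. After a translation, $\xi(p)=o^+$ and $\xi(x)=v(x)o^-$ with $v(x)\in U^+$ and
\begin{equation}\label{eq:mono}
v(x)^{-1}v(y)\in U^+_{>0}\qquad\text{for } x<y.
\end{equation}
Indeed, this can be arranged on any finite set. Once it holds for one pair it holds for all, because a torus element that conjugates one element of $U^+_{>0}$ into $U^+_{>0}$ normalizes $U^+_{>0}$.

If $x_1<x_2<\cdots<y$ in $X$, the entries of $v(x_1)^{-1}v(x_m)$ in the faithful representation $V_1$ are non-decreasing, and are bounded by those of $v(x_1)^{-1}v(y)$. So $v$ has left limits everywhere. These limits again satisfy \eqref{eq:mono}, since between two distinct points there are two points of $X$. As $p$ was arbitrary, the left limits of $\xi$ define an equivariant positive map on $\partial\HH$.
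\end{proof}

Thus, if $S$ has punctures, these are the representations with a positive framing, as in Theorem \ref{thm:BG}. If $S$ is closed, they are the Hitchin representations (\cite[Theorem 1.15]{FG}).

\subsection{Two-coloured laminations}\label{sec:lam}

\begin{lem}\label{lem:colour}
A surface of negative Euler characteristic with at least one puncture has an ideal triangulation whose triangles can be coloured black and white, with different colours on the two sides of each edge.
\end{lem}
\begin{proof}
For the thrice-punctured sphere, double a triangle. For genus $g\geq1$ and one puncture, identify the opposite sides of a regular $4g$-gon. Cut the polygon along a diameter through two vertices, then triangulate one half and colour it alternately. Transport this to the other half by the half-turn, reversing the colours. The half-turn exchanges the two triangles along the diameter, and also the triangles along any two opposite sides, so the colouring is as required.

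To add a puncture, open an edge into a bigon, place the puncture inside, and join it to both corners. Give each of the two new triangles the colour opposite to that of its old neighbour.
\end{proof}

Suppose that $\cC\neq\emptyset$. Then Lemma \ref{lem:colour} applies to each component of $S\setminus\mu$. In each component, spin the edges that end at a curve of $\mu$ around that curve, in the direction of the boundary orientation. Together with $\mu$, the resulting geodesics form a lamination with finitely many leaves. Lift it to $\HH$. We call the lifts of $\mu$ \emph{closed leaves}, the other leaves \emph{isolated}, and the complementary regions \emph{triangles}. Two triangles that share a side have different colours.

Let $\cE$ be the set of co-oriented isolated leaves, and let $\bar e$ denote $e$ with the opposite co-orientation. The group $\Gamma$ acts freely on the isolated leaves and on the triangles, with finitely many orbits. Looking in the direction of its co-orientation, a leaf has a \emph{left} and a \emph{right} endpoint. A path through a triangle \emph{turns left} if the two sides it crosses, co-oriented along the path, share their left endpoint. Otherwise it \emph{turns right}. The set $\cV$ of vertices of triangles consists of the parabolic fixed points and the endpoints of closed leaves. The construction has the following properties.

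\begin{enumerate}[(F1)]
\item For $p\in\cV$, the elements of $\cE$ with left endpoint $p$ form a sequence $(e_j)_{j\in\mathbb{Z}}$, the \emph{fan} of $p$, in which one passes from $e_j$ to $e_{j+1}$ by a left turn. The stabilizer of $p$ has a generator $c_p\in\cC$ with $c_pe_j=e_{j+q}$. The \emph{period} $q\geq2$ is even, since the colours alternate.
\item If $k$ is a co-oriented closed leaf with left endpoint $p$ and right endpoint $p'$, then the fan of $p$ lies behind $k$ and converges to $k$ as $j\to+\infty$. Applying this also to $\bar k$ shows that $c_{p'}=c_p^{-1}$.
\item A compact geodesic segment transverse to the lamination meets finitely many closed leaves. All but finitely many of the isolated leaves it meets belong to the fans of their endpoints.
\end{enumerate}

In particular, a segment makes infinitely many left turns just before it crosses a closed leaf, and infinitely many right turns just after.

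\section{A family of positive representations}\label{sec:family}
In this section we assume $\cC\neq\emptyset$, fix an admissible $a:\cC\to\fa^+$, and construct positive representations $\rho_\tau$, for $\tau\geq1$, with $\lambda\circ\rho_\tau=a$ on $\cC$.

\subsection{Positive triangles}

\begin{defn}
A \emph{positive triangle} is a triple $(L_1,L_2,L_3)$ of elements of $B^+_{>0}$ with $L_1wL_2wL_3w=1$. Equivalently, $L_j^\dagger=L_{j+1}wL_{j+2}$ for one, and hence every, $j\in\mathbb{Z}/3$.
\end{defn}

\begin{example}
For $\mathrm{PSL}_3(\mathbb{R})$ and $t>0$, take
\[L=\begin{pmatrix}1&2t&1\\0&1&1/t\\0&0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.\]
Then $L\in U^+_{>0}$, and $Lw$ has characteristic polynomial $x^3-1$. So $(L,L,L)$ is a positive triangle whose matrices are unipotent and tend to infinity with $t$.
\end{example}

The next lemma generalizes this example. Its second part is the only place where we use $r\geq2$.

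\begin{lem}\label{lem:triangle}
\begin{enumerate}[(a)]
\item For all $h_1,h_2,h_3\in A$ there is a positive triangle with these diagonal parts.
\item For every $\tau\geq1$ there is a positive triangle such that $L_j\in U^+_{>0}$ and $\max_l\chi_l(L_j)\geq\tau$ for $j=1,2,3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y=y_{j_1}(t_1)\cdots y_{j_N}(t_N)\in U^-_{>0}$. A computation in $\mathrm{SL}_2$ gives
\[y_j(t)=x_j(1/t)\,\bar s_j\exp\big((\log t)\alpha_j^\vee\big)\,x_j(1/t).\]
If $g,g'$ represent elements of $W$ whose lengths add, then $U^+gU^+g'U^+=U^+gg'U^+$. Therefore $y=u\,w\,\eta\,u'$ with $u,u'\in U^+$ and
\begin{equation}\label{eq:eta}
\eta=\exp\Big(\sum_{l=1}^N(\log t_l)\;s_{j_N}\cdots s_{j_{l+1}}\alpha_{j_l}^\vee\Big).
\end{equation}
The vectors in this sum are the $N$ positive coroots. So $(\log t_l)_l\mapsto\log\eta$ is a surjective linear map $\mathbb{R}^N\to\fa$.

Since $uo^-=yo^+$, equation \eqref{eq:O} gives $u\in U^+_{>0}$. The anti-automorphism that fixes all $x_j(t)$ and $y_j(t)$ and inverts the torus preserves $U^\pm_{>0}$. Applying it to $y=uw\eta u'$ and repeating the argument gives $u'\in U^+_{>0}$. Put
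\[L_1=h_1y^\dagger,\qquad L_2=uh_2,\qquad L_3=h_2^\dagger\,\eta\,u'h_1^\dagger.\]
As $h_2wh_2^\dagger=w$, we get $L_2wL_3=yh_1^\dagger=L_1^\dagger$. So this is a positive triangle, with diagonal parts $h_1$, $h_2$ and $h_1^\dagger h_2^\dagger\eta$. Since $\eta\in A$ is arbitrary, (a) follows.

For (b) take $h_1=h_2=\eta=1$. The root system is irreducible of rank $r\geq2$, so $N>r$ and the linear map above has a non-zero kernel. Along a suitable ray in the kernel some $t_l$ tends to infinity, and so $L_1$ leaves every compact set. The map $(u,u')\mapsto uwu'$ from $U^+\times U^+$ to $G_0$ is proper. Indeed, it is a homeomorphism onto its image by the Bruhat decomposition, and the image is closed, being an orbit of a unipotent group in an affine variety. Hence $L_2^\dagger=L_3wL_1$ and $L_3^\dagger=L_1wL_2$ also leave every compact set. Finally, the set of $u\in U^+_{>0}$ with $\max_l\chi_l(u)\le\tau$ is bounded, because all the parameters of such a $u$ are at most $\tau$.
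\end{proof}

\subsection{The monodromy}
We assign a positive triangle to each triangle in $\HH$, invariantly under $\Gamma$. Co-orient its sides $f_1,f_2,f_3$ inwards, and number them so that a path entering through $f_j$ and turning left leaves through $f_{j+1}$. The matrix $L_j$ is attached to the corner cut off by this path.

\begin{itemize}
\item For each orbit of points $p\in\cV$, select one orbit of corners of white triangles at $p$, and prescribe for it the diagonal part $h_p=\exp(w_0\,a(c_p))$. Prescribe the diagonal part $1$ for all other white corners. Each white triangle receives a positive triangle given by Lemma \ref{lem:triangle}(a), independent of $\tau$.
\item Each black triangle receives a positive triangle given by Lemma \ref{lem:triangle}(b).
\end{itemize}

We now define a $\Gamma$-invariant map $M=M_\tau:\cE\times\cE\to G_0$ satisfying
\begin{equation}\label{eq:cocycle}
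M(e,e')M(e',e'')=M(e,e''),\qquad M(e,\bar e)=w,\qquad M(f_j,\bar f_{j+1})=L_j.
\end{equation}
These rules are consistent on a single triangle, because $w^2=1$ and $L_1wL_2wL_3w=1$. The triangles in a component of the complement of the closed leaves are arranged in a tree, so the rules define $M$ on pairs of leaves in the same component. They imply
\begin{equation}\label{eq:rev}
M(\bar e',\bar e)=M(e,e')^\dagger.
\end{equation}
Thus a left turn contributes the matrix $L\in B^+_{>0}$ of the corner that it cuts off, and a right turn contributes $L^\dagger\in B^-_{>0}$. If $e$ is in the fan of $p$, then
\begin{equation}\label{eq:per}
M(e,c_pe)\in h_pU^+_{>0}.
\end{equation}

It remains to cross the closed leaves. In each orbit choose one closed leaf $k$ and co-orient it. Let $(e_j)$ and $(e'_j)$ be the fans of its left and right endpoints $p$ and $p'$, indexed independently of $\tau$. Put
\[c=c_p,\qquad h=h_p,\qquad b=M(e_0,ce_0),\qquad b'=M(e_0',c^{-1}e_0').\]
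By admissibility $h_{p'}=h^\dagger$, and every positive root is negative on $\log h$. Write $b=hv$ with $v\in U^+_{>0}$. The factors of $b^mh^{-m}=(hvh^{-1})\cdots(h^mvh^{-m})$ tend to $1$ exponentially fast, so the limit
\[u=\lim_{m\to\infty}b^mh^{-m}\in U^+_{>0}\]
exists, and $b=uhu^{-1}$. (This is an instance of the slithering map of Bonahon-Dreyer \cite{BD}.) In the same way $b'=u'h^\dagger u'^{-1}$ with $u'\in U^+_{>0}$. Let $\delta=1/\max_i n_i\omega_i(z)$, and declare
\begin{equation}\label{eq:glue}
M(\gamma e_0,\gamma\bar e'_0)=u\,s\,u'^\dagger\quad\text{for all }\gamma\in\Gamma,\qquad\text{where } s=\exp\big(\delta(\log\tau)z\big).
\end{equation}
The twist $s$ will be needed in Lemma \ref{lem:cross}.

The components of the complement of the closed leaves are themselves arranged in a tree. So \eqref{eq:cocycle} and \eqref{eq:glue} define $M$ on all of $\cE\times\cE$, provided that the declarations for $\gamma=1$ and $\gamma=c$ agree. By \eqref{eq:rev} we have $M(\bar e_0',c\bar e_0')=b'^\dagger=(u'^\dagger)^{-1}hu'^\dagger$. Hence
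\[M(ce_0,e_0)\cdot usu'^\dagger\cdot M(\bar e_0',c\bar e_0')=uh^{-1}u^{-1}\cdot usu'^\dagger\cdot(u'^\dagger)^{-1}hu'^\dagger=usu'^\dagger,\]
as required. Since $s^\dagger=s$, we also have $M(e_0',\bar e_0)=u'su^\dagger$. The construction is therefore symmetric in the two co-orientations of $k$.

\begin{defn}[Defining $\rho_\tau$]
Fix $e_*\in\cE$. Put $\Phi(e)=M(e_*,e)$ and $\rho_\tau(\gamma)=M(e_*,\gamma e_*)$.
\end{defn}

By the invariance of $M$, the map $\rho_\tau$ is a homomorphism and $\Phi(\gamma e)=\rho_\tau(\gamma)\Phi(e)$.

\subsection{Positivity}

\begin{prop}\label{prop:pos}
The representation $\rho_\tau$ is positive, and $\lambda\circ\rho_\tau=a$ on $\cC$.
\end{prop}
\begin{proof}
The element $\rho_\tau(c_p)$ is conjugate to the matrix in \eqref{eq:per}, so its Jordan projection is $a(c_p)$. Every element of $\cC$ is of the form $c_p^{\pm1}$, which proves the second claim.

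For $p\in\cV$ put $\xi(p)=\Phi(e)o^+$, where $e$ is any leaf in the fan of $p$. This is well defined because the matrices of left turns fix $o^+$, and it is equivariant. The right endpoint of $e$ is sent to $\Phi(\bar e)o^+=\Phi(e)o^-$.

Let $Z\subset\cV$ be finite, with at least four points. We first find a triangulated ideal polygon whose vertices include $Z$. Mark a base point inside some triangle and, for each point of $Z$, a point inside a triangle with that vertex. Join the base point to the other marked points by geodesic segments. Consider a closed leaf $k$ crossed by these segments, with either co-orientation, and with $p,p',(e_j)$ as above. Choose $j$ so large that the region between $e_j$ and $k$ contains no marked point, and so that these finitely many regions are pairwise disjoint. A segment entering this region crosses it inside the \emph{auxiliary triangle} that has $e_j$ and $k$ as two of its sides. By (F3), the segments meet only finitely many triangles outside these regions. These triangles and the auxiliary ones form the required polygon, and each of its diagonals is a leaf.

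By \S\ref{sec:pos} it suffices to find, for each diagonal, an element $g\in G_0$ such that $g^{-1}\xi$ sends the endpoints to $o^+$ and $o^-$, and the two opposite vertices into $\cO$ and $w\cO$. By equivariance, we may assume in each computation that the closed leaf involved is one of those chosen before \eqref{eq:glue}. Put $\Phi(k)=\Phi(e_0)u$ and $\Phi(\bar k)=\Phi(e_0')u'$. Then \eqref{eq:glue} gives $\Phi(\bar k)=\Phi(k)sw$, so
\[\xi(p)=\Phi(k)o^+,\qquad\xi(p')=\Phi(\bar k)o^+=\Phi(k)o^-.\]
For any $j$, choose $m$ with $mq\geq j$. Then
\begin{equation}\label{eq:ek}
\Phi(e_j)^{-1}\Phi(k)=M(e_j,e_{mq})\,b^{-m}u=M(e_j,e_{mq})\,uh^{-m}\in B^+_{>0}.
\end{equation}

Suppose that the diagonal is $k$. The vertex behind it is the right endpoint of some $e_j$, whose image lies in $\Phi(k)w\cO$ by \eqref{eq:ek}. By symmetry, the image of the vertex ahead lies in $\Phi(\bar k)w\cO=\Phi(k)\cO$. So we can take $g=\Phi(k)$.

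Suppose that the diagonal is $e\in\cE$. The image of the vertex ahead is $\Phi(e)Lo^-$ for some $L\in B^+_{>0}$: here $L$ is a corner matrix, or the matrix \eqref{eq:ek} if the triangle ahead is auxiliary. So this image lies in $\Phi(e)\cO$. Applying this to $\bar e$, the image of the vertex behind lies in $\Phi(e)w\cO$. So we can take $g=\Phi(e)$.
\end{proof}

\section{Domination of subadditive functions}
In this section we prove Theorem \ref{thm:sub}, by showing that $\rho_\tau$ has the required property for all large $\tau$. Until the final proof we keep the setting of \S\ref{sec:family} and assume \eqref{eq:growth}.

\vspace{.05in}

\noindent\textit{Notation.} We fix $i$, and write all matrices in the basis of $V_i$ from Proposition \ref{prop:V}. Put
\[\psi=n_i\psi_i,\qquad\varpi=n_i\omega_i,\qquad D=2\varpi(z),\qquad\theta=\delta\varpi(z)\in(0,1].\]
We write $P\gtrsim Q$ if $P\geq\epsilon Q$ for a constant $\epsilon>0$ that depends neither on $\tau$ nor on the leaves and exponents under consideration.

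\subsection{Cutting a segment into pieces}
Choose one isolated leaf in each $\Gamma$-orbit, including the leaf of $e_*$. For $e\in\cE$, let $g_e\in\Gamma$ be the element that carries one of the chosen leaves to the leaf of $e$. Put
\[\Psi(e,e')=\psi(g_e^{-1}g_{e'}).\]
This function is $\Gamma$-invariant, ignores co-orientations, and satisfies the triangle inequality. If $e,e'$ range over a fixed finite set, then
\begin{equation}\label{eq:Psi}
\Psi(e,\gamma e')\le\psi(\gamma)+C\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Consider a geodesic segment joining two distinct isolated leaves, and co-orient along it all the leaves it meets. Cut it at each isolated leaf where it changes between turning left and turning right. By (F2) and (F3) we obtain finitely many \emph{pieces}, each of one of three types:
\begin{itemize}
\item a \emph{left run}, which consists of finitely many left turns;
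\item a \emph{right run}, which consists of finitely many right turns;
\item a \emph{crossing}, which consists of infinitely many left turns, a closed leaf, and infinitely many right turns.
\end{itemize}
For a piece $P$ from $e$ to $e'$, write $M(P)=M(e,e')$ and $\Psi(P)=\Psi(e,e')$. The matrix $M(P)$ is non-negative; for a crossing see \eqref{eq:crossing} below. The \emph{marked entry} $[P]$ is the $(+,-)$-entry of $M(P)$ for a left run, the $(-,+)$-entry for a right run, and the $(+,+)$-entry for a crossing.

Since the direction of turning changes at each cut, the column index of the marked entry of a piece equals the row index for the next piece. For a string of consecutive pieces, let $[P_1\cdots P_l]$ be the entry of $M(P_1)\cdots M(P_l)$ with the row index of $P_1$ and the column index of $P_l$. By non-negativity,
\begin{equation}\label{eq:super}
[P_1\cdots P_l]\geq[P_1\cdots P_j]\,[P_{j+1}\cdots P_l].
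\end{equation}

The leaves of a run belong, up to co-orientation, to a single fan, say of period $q$. We call the run \emph{long} if it crosses at least $Dq$ triangles, and \emph{short} otherwise.

We call the matrix of a single turn a \emph{letter}. A letter is left or right, and black or white. Letters have the following properties.
\begin{enumerate}[(L1)]
\item Every letter is $\gtrsim I$. So in a product of boundedly many letters we may delete any of them, at the cost of a constant factor in a lower bound.
\item A white left letter is $\gtrsim E_j$ for every $j$, and the entries in its row $+$ and its column $-$ are $\gtrsim1$. A white right letter is $\gtrsim F_j$ for every $j$, and the entries in its column $+$ and its row $-$ are $\gtrsim1$.
\item A black left letter is $\geq\tau E_j$ for some $j$. A black right letter is $\geq\tau F_j$ for some $j$.
\item The $(+,-)$-entry of every left letter, and the $(-,+)$-entry of every right letter, is $\gtrsim1$.
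\end{enumerate}
The first three follow from Proposition \ref{prop:V}, because the white letters form a finite set independent of $\tau$ and the black ones are as in Lemma \ref{lem:triangle}(b). For white letters (L4) is part of (L2). A black right letter $L_j^\dagger=L_{j+1}wL_{j+2}$ lies in $U^+wU^+$, so its $(-,+)$-entry equals $w_{-+}$. This number is independent of $\tau$, and is positive by Proposition \ref{prop:V}(c). Similarly a black left letter lies in $U^-wU^-$, and its $(+,-)$-entry is $w_{+-}>0$.

\subsection{Short runs}

\begin{lem}\label{lem:short}
A short run $P$ satisfies $[P]\gtrsim e^{\Psi(P)}$. Ten consecutive short runs satisfy
\[[P_1\cdots P_{10}]\gtrsim\tau\,e^{\Psi(P_1)+\cdots+\Psi(P_{10})}.\]
\end{lem}
\begin{proof}
There are finitely many short runs up to $\Gamma$, so $\Psi$ is bounded on them. The first claim now follows from (L1) and (L4).

We claim that every entry of the matrix of four consecutive short runs is $\gtrsim1$. Below, $L,L'$ denote left letters and $R,R'$ right letters. Suppose that both middle runs contain a white letter. After deleting letters we are left with $LR$ or $RL$, where both letters are white. By (L2),
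\[(LR)_{\beta\beta'}\geq L_{\beta-}R_{-\beta'}\gtrsim1,\qquad(RL)_{\beta\beta'}\geq R_{\beta+}L_{+\beta'}\gtrsim1.\]
Otherwise, since colours alternate, one of the middle runs is a single black letter. Its two neighbours are white and turn the other way. After deleting the remaining letters we are left with $LRL'$ or $RLR'$, where the outer letters are white. By (L2) and (L4),
\[(LRL')_{\beta\beta'}\geq L_{\beta-}R_{-+}L'_{+\beta'}\gtrsim1,\qquad(RLR')_{\beta\beta'}\geq R_{\beta+}L_{+-}R'_{-\beta'}\gtrsim1.\]
This proves the claim.

Among ten consecutive short runs, the fifth and sixth together contain a black letter. By (L1) and (L3), some entry of $M(P_5)M(P_6)$ is $\gtrsim\tau$. Applying the claim to the first four and the last four runs, every entry of $M(P_1)\cdots M(P_{10})$ is $\gtrsim\tau$.
\end{proof}

\subsection{Long runs}
The next lemma shows that winding around a vertex gains a factor $\tau$ on top of the full growth allowed by \eqref{eq:growth}.

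\begin{lem}\label{lem:power}
Let $e$ be in the fan of $p$, and put $c=c_p$ and $b=M(e,ce)$. For $m\geq D$,
\[(b^m)_{+-}\gtrsim\tau\,e^{\psi(c^m)}\qquad\text{and}\qquad\big((b^\dagger)^m\big)_{-+}\gtrsim\tau\,e^{\psi(c^{-m})}.\]
\end{lem}
\begin{proof}
Write $a=a(c)$ and $d=n_id_i(a)$. The diagonal of $b$ is that of $h=\exp(w_0a)$. The matrix $b$ is a product of $q$ left letters, of both colours. By (L1)--(L3), we have $b\gtrsim E_j$ for every $j$, and $b\gtrsim\tau E_j$ for some $j$.

Let $\sigma$ attain the maximum in \eqref{eq:d}, and let $\beta$ be a basis element of weight $w_0\sigma\varpi$. Take a chain $\beta_0,\dots,\beta_D$ through $\beta$ as in Proposition \ref{prop:V}(b). Each step raises the value of the weight on $z$ by $1$, and
\[(w_0\sigma\varpi-w_0\varpi)(z)=(\varpi-\sigma\varpi)(z)=d,\]
so $\beta=\beta_d$. The eigenvalues of $h$ do not increase along the chain, because $\alpha_j(w_0a)\le0$. On both $\beta_0$ and $\beta_d$ the eigenvalue is $e^{\varpi(a)}$. Hence it is $e^{\varpi(a)}$ on all of $\beta_0,\dots,\beta_d$.

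Expand $(b^m)_{+-}$ as a sum over paths of $m$ steps from $-$ to $+$. Keep only the paths that follow the chain and pause $m-D$ times in total at $\beta_0,\dots,\beta_d$. This gives
\[(b^m)_{+-}\geq\binom{m-D+d}{d}\,e^{(m-D)\varpi(a)}\prod_{l=1}^Db_{\beta_l\beta_{l-1}}.\]
Every factor of the last product is $\gtrsim1$. Since the chain uses every index $j$, at least one factor is $\gtrsim\tau$. Thus $(b^m)_{+-}\gtrsim\tau\,m^de^{m\varpi(a)}$, and the first inequality follows from \eqref{eq:growth}.

The transpose of $b^\dagger$ satisfies the same lower bounds as $b$, with the transposes of the $F_j$ in place of the $E_j$. Its diagonal is that of $h^\dagger=\exp(w_0a^*)$, and $a^*=a(c^{-1})$. The same argument therefore gives the second inequality.
\end{proof}

\begin{cor}\label{cor:long}
A long run $P$ satisfies $[P]\gtrsim\tau\,e^{\Psi(P)}$.
\end{cor}
\begin{proof}
A long left run goes from $e_j$ to $c^me_{j+l}$ in some fan, where $m\geq D$ and $0\le l<q$. Up to $\Gamma$ there are finitely many such pairs $(e_j,e_{j+l})$. With $b=M(e_j,ce_j)$, property (L1) gives $M(P)=b^mM(e_j,e_{j+l})\gtrsim b^m$, and \eqref{eq:Psi} gives $\Psi(P)\le\psi(c^m)+C$. A long right run is the reverse of such a run, so it satisfies $M(P)\gtrsim(b^\dagger)^m$ and $\Psi(P)\le\psi(c^{-m})+C$. In both cases Lemma \ref{lem:power} applies.
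\end{proof}

\subsection{Crossings}
This subsection is needed only when $\mu\neq\emptyset$.

\begin{lem}\label{lem:cross}
A crossing $P$ satisfies $[P]\gtrsim\tau^\theta e^{\Psi(P)}$.
\end{lem}
\begin{proof}
We use the notation of \eqref{eq:glue}, and let $q,q'$ be the periods of the two fans. After translating by $\Gamma$, and using the symmetry between $k$ and $\bar k$, we may assume that $P$ goes from $e_j$ to $c^m\bar e'_l$, where $-q<j\le0$, $-q'<l\le0$ and $m\in\mathbb{Z}$. Since $b^mu=uh^m$,
\begin{equation}\label{eq:crossing}
M(P)=M(e_j,e_0)\cdot u\,h^ms\,u'^\dagger\cdot M(e_l',e_0')^\dagger\ \gtrsim\ u\,h^ms\,u'^\dagger.
\end{equation}
We have $u=b^Duh^{-D}\geq b^Dh^{-D}$, so $u_{+-}\gtrsim\tau$ by Lemma \ref{lem:power}. Likewise $u'^\dagger\geq h^{-D}(b'^\dagger)^D$, so $(u'^\dagger)_{-+}\gtrsim\tau$. Put $a=a(c)$. The diagonal matrix $h^ms$ has entry $\tau^\theta e^{-m\varpi(a^*)}$ at $+$, and entry $\tau^{-\theta}e^{m\varpi(a)}$ at $-$. Keeping only these two terms in the $(+,+)$-entry of \eqref{eq:crossing}, we obtain
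\[[P]\gtrsim\tau^\theta e^{-m\varpi(a^*)}+\tau^{2-\theta}e^{m\varpi(a)}\geq\tau^\theta\exp\max\{-m\varpi(a^*),\,m\varpi(a)\}.\]
Since $a$ is in the interior of $\fa^+$, we have $d_i(a)=d_i(a^*)=0$. By \eqref{eq:Psi}, and by \eqref{eq:growth} for $c$ and $c^{-1}$, it follows that $\Psi(P)\le\max\{-m\varpi(a^*),\,m\varpi(a)\}+C$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Lemma \ref{lem:upper}, applied to $\rho_0(c)\in G_0$, shows that (2) implies (1).

Assume (1). Suppose first that $\cC$ is empty. Replace $\mu$ by one simple closed geodesic, represented by $c$, and put $a(c^{\pm1})=Tz$, where $T>0$ satisfies $T\omega_i(z)\geq\psi_i(c^{\pm1})$ for all $i$. By subadditivity, \eqref{eq:growth} holds for $c^{\pm1}$ and their conjugates. So we may assume $\cC\neq\emptyset$. By Proposition \ref{prop:pos}, it then suffices to prove, for each fixed $i$, that the inequality in (2) holds for $\rho_\tau$ whenever $\tau$ is large enough.

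Ten consecutive pieces are either all short runs, or include a long run or a crossing. So by \eqref{eq:super}, Lemma \ref{lem:short}, Corollary \ref{cor:long} and Lemma \ref{lem:cross}, there is an $\epsilon\in(0,1]$, independent of $\tau$, such that
\[[P]\geq\epsilon\,e^{\Psi(P)}\qquad\text{and}\qquad[P_1\cdots P_{10}]\geq\epsilon\,\tau^\theta e^{\Psi(P_1)+\cdots+\Psi(P_{10})}\]
for every piece and every ten consecutive pieces. Suppose that $\epsilon\tau^\theta\geq1$.

Let $\gamma\neq1$. Join the leaves of $e_*$ and $\gamma e_*$ by a geodesic segment. Let $e,e'$ be these leaves co-oriented along the segment, and let $P_1,\dots,P_l$ be its pieces. Group them into strings of ten, leaving at most nine single pieces. By \eqref{eq:super} and the triangle inequality for $\Psi$,
\[[P_1\cdots P_l]\geq\epsilon^9e^{\Psi(P_1)+\cdots+\Psi(P_l)}\geq\epsilon^9e^{\Psi(e,e')}=\epsilon^9e^{\psi(\gamma)}.\]
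The left side is an entry of $M(e,e')$, and this matrix differs from $\rho_\tau(\gamma)$ by at most a factor $w$ on each side. By Proposition \ref{prop:V}(d) we get $\varpi(\kappa(\rho_\tau(\gamma)))\geq\psi(\gamma)-C$, with $C$ independent of $\gamma$. Dividing by $n_i$, and enlarging $C$ to cover $\gamma=1$, completes the proof.
\end{proof}

\section{Domination in the length spectra}
We now apply Theorem \ref{thm:sub} to subadditive functions built from $\rho$ and $\nu$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix a point $x\in\HH$ that lies on no lift of $\nu$. Let $\phi(\gamma)$ be the number of lifts of curves of $\nu$, counted with multiplicity, that separate $x$ from $\gamma x$. This function is subadditive. We need two further properties of it.

First, $\phi$ is bounded on $\langle c\rangle$ for each $c\in\cC$. Indeed, there is a $c$-invariant curve that no lift of $\nu$ crosses. This is the axis of $c$ if $c$ is hyperbolic, since $i(\nu,\mu)=0$, and a small horocycle if $c$ is parabolic. Let $x'$ be a point on this curve. A lift that separates $x$ from $c^mx$ must meet $[x,x']$ or $c^m[x,x']$, and the number of such lifts is bounded.

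Second, $\liminf\phi(\gamma^m)/m\geq i(\nu,\gamma)$ for all $\gamma$. We may assume that $\gamma$ is hyperbolic. For a generic point $x'$ of its axis, exactly $m\cdot i(\nu,\gamma)$ lifts cross $[x',\gamma^mx']$ transversely. Each of them separates $x$ from $\gamma^mx$, unless it is one of the boundedly many that meet $[x,x']$ or $\gamma^m[x,x']$.

Now put $a=\lambda\circ\rho$ on $\cC$. This is admissible because $\rho$ is loxodromic on $\mu$. Put
\[\psi_j(\gamma)=\omega_j(\kappa(\rho(\gamma)))+\phi(\gamma).\]
These functions are non-negative and subadditive. They satisfy \eqref{eq:growth} by Lemma \ref{lem:upper} and the first property of $\phi$. Theorem \ref{thm:sub} provides a positive representation $\rho_0$ satisfying (a) and
\[\omega_j(\kappa(\rho_0(\gamma)))\geq\omega_j(\kappa(\rho(\gamma)))+\phi(\gamma)-C\qquad\text{for all }\gamma\text{ and }j.\]
This gives (c). Applying it to $\gamma^m$, dividing by $m$, and letting $m\to\infty$ gives (b).
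\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Both lengths are of the form $\ell_\rho(\gamma)=\|\lambda(\rho(\gamma))\|$ for a $W$-invariant norm on $\fa$. Let $\nu_1$ be a finite collection of closed geodesics that cuts $S$ into discs and once-punctured discs. Apply Theorem \ref{mainthm} with $\mu=\emptyset$ and with $\nu$ consisting of $T$ copies of $\nu_1$. Then (a) holds, and Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:final}
\ell_{\rho_0}(\gamma)\geq\ell_\rho(\gamma)+c_0T\cdot i(\nu_1,\gamma)\qquad\text{for all }\gamma,
\end{equation}
where $c_0>0$ depends only on $n$. Every closed geodesic crosses $\nu_1$, so (b) holds for large $T$.

The simple closed geodesics all lie in one compact subsurface $S_0\subset S$, the complement of small cusp neighbourhoods. Every complete geodesic in $S_0$ crosses $\nu_1$ transversely. By compactness, so does every sufficiently long geodesic arc in $S_0$. Hence the hyperbolic length of a simple closed geodesic $\gamma$ is at most a constant times $i(\nu_1,\gamma)$. Since $S_0$ is compact, $\gamma$ is conjugate to a word in a fixed finite generating set whose length is at most a constant times its hyperbolic length. It follows that $\ell_\rho(\gamma)\le C\,i(\nu_1,\gamma)$, with $C$ independent of $\gamma$ and $T$. By \eqref{eq:final}, part (c) holds once $c_0T\geq C/\epsilon$.
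\end{proof}

\end{document}
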